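\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Elastic media with an ellipsoid in the slowness surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The speeds of elastic waves in a three-dimensional anisotropic solid are encoded in its slowness surface, an algebraic surface of degree six. Without assuming any material symmetry, we find all stiffness tensors with positive strain energy for which the following equivalent conditions hold:
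\begin{enumerate}
\item the slowness surface contains an ellipsoid,
\item the slowness polynomial is reducible,
\item one eigenvalue of the Christoffel matrix is a quadratic form.
\end{enumerate}
These tensors form four explicit classes. Three more classes appear if only strong ellipticity is required. It follows that a wave mode with a detached ellipsoidal sheet and non-constant polarisation can occur only in an orthorhombic solid. We also list the solids whose entire slowness surface is a union of ellipsoids, with no assumption on their axes or centres.
\end{abstract}

\maketitle

A linearly elastic solid is described at each point by a stiffness tensor $c$ with $21$ components. A plane wave with slowness vector $p$ exists when $1$ is an eigenvalue of the \emph{Christoffel matrix} $\Gamma(p)$, a symmetric $3\times3$ matrix of quadratic forms. These vectors $p$ make up the \emph{slowness surface} $\cS$, which is the zero set of the \emph{slowness polynomial} $P(p)=\det(I-\Gamma(p))$.

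We ask for which $c$ the surface $\cS$ contains an ellipsoid. There are two reasons to want the answer. First, the rays of a wave mode are geodesics of a Riemannian metric when its sheet of $\cS$ is a centred ellipsoid. This is the assumption of \emph{elliptic anisotropy}, which is common in seismology and makes Riemannian travel time tomography available. Second, de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{HILV} proved that $P$ is irreducible for generic $c$, so that a small piece of one sheet determines all three. Their argument does not identify the exceptional tensors. These are precisely the ones for which $\cS$ contains an ellipsoid (Proposition \ref{prop:factors}).

Examples have been known for a long time. Every transversely isotropic solid has an ellipsoidal shear sheet, and Green's media \cite{Green} have a spherical sheet of longitudinal waves. The existing classifications concern the stronger condition that all sheets are ellipsoids. Chadwick and Norris \cite{CN} found the orthorhombic solids whose slowness surface is a union of aligned ellipsoids, and Bakker \cite{Bakker} studied the completeness of their list. Mazzucato and Rachele \cite{MR} treated inhomogeneous transversely isotropic media. In the plane, Ilmavirta, Saksala and Schl\"uter \cite{ISS} recently characterised the tensors whose slowness curve consists of a circle and an ellipse. To our knowledge, the three-dimensional problem for a single ellipsoid has not been solved before.

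Its solution is Theorem \ref{thm:main}. Among solids with positive strain energy there are four classes:
\begin{enumerate}
\item[I.] media with a constant polarisation,
\item[II.] a generalisation of transversely isotropic media,
\item[III.] a family of media with a spherical sheet,
\item[IV.] an orthorhombic generalisation of Green's media.
\end{enumerate}
Together they form a set of codimension $9$, which includes solids with no plane of symmetry. Corollary \ref{cor:irreducible} replaces the word ``generic'' in the irreducibility theorem of \cite{HILV} by an exact condition. Corollary \ref{cor:detached} describes the ellipsoidal sheets that do not meet the other sheets, as is usually assumed for quasi-pressure waves. Theorem \ref{thm:three} lists the solids for which all of $\cS$ consists of ellipsoids, which need not be aligned or concentric a priori.

The proof has two steps. If a quadratic form $q$ is an eigenvalue of $\Gamma$, then $M=\Gamma-qI$ is a singular symmetric matrix of quadratic forms. Unique factorisation reduces such matrices to five normal forms. The symmetries of the stiffness tensor then amount to one identity between $M$ and $q$, which we solve for each normal form. All computations are done by hand.

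The results are pointwise and three-dimensional. The classes overlap, and we do not discuss whether their parameters can be chosen smoothly in an inhomogeneous body.

\section{Elastic waves}

For $p\in\R^3$ we write $p'=(p_1,p_2)$, and $B'$ is the upper left $2\times 2$ block of a $3\times3$ matrix $B$. Dot and cross products are extended bilinearly to $\C^3$. Polynomials are real unless stated otherwise. A \emph{biquadratic form} is a polynomial $M(p,a)$ that is a quadratic form in each of $p,a\in\R^3$. We identify it with the symmetric matrix $M(p)$ for which $M(p,a)=a\cdot M(p)a$, and we put $M^*(p,a)=M(a,p)$.

\subsection{Stiffness tensors}
A \emph{stiffness tensor} is a real tensor with $c_{ijkl}=c_{jikl}=c_{klij}$. We take the density to be $1$. For a symmetric matrix $X$ and vectors $p,a$ let
\begin{gather*}
\cE(X)=\sum c_{ijkl}X_{ij}X_{kl},\qquad \Gamma(p)_{ik}=\sum c_{ijkl}p_jp_l,\\
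F(p,a)=a\cdot\Gamma(p)a=\cE\big(\tfrac12(pa^t+ap^t)\big).
\end{gather*}
The tensor is \emph{stable} if the strain energy $\cE$ is positive definite. It is \emph{strongly elliptic} if $F(p,a)>0$ for all $p,a\ne0$. Stability implies strong ellipticity.

The map $c\mapsto F$ is a bijection from stiffness tensors to biquadratic forms with $F=F^*$. Indeed, both spaces have dimension $21$. If $F=0$, then $c_{ijkl}$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. For the same reason, the restriction of $F$ to $\Pi\times\Pi$, where $\Pi$ is a plane, determines $\cE$ on matrices with range in $\Pi$. This gives a test for stability.

\begin{proposition}\label{prop:test}
Let $\Pi\subset\R^3$ be a plane through $0$. Suppose that
\[
F(p,a)=\mu|p|^2|a|^2+\sum_i\sigma_i\,(C_ip\cdot a)^2,\qquad p,a\in\Pi,
\]
where $\mu,\sigma_i\in\R$ and the $C_i$ are symmetric linear maps of $\Pi$. If $c$ is stable, then $\sum_i\sigma_i(\tr C_i)^2>0$.
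\end{proposition}

\begin{proof}
On matrices with range in $\Pi$ we have
\[
\cE(X)=\mu\big(2\tr (X^2)-(\tr X)^2\big)+\sum_i\sigma_i\big(\tr (C_iX)\big)^2 .
\]
Let $X$ be the orthogonal projection onto $\Pi$.
\end{proof}

We call $c$ \emph{orthorhombic} if in some orthonormal basis
\[
F=\sum_i c_{ii}p_i^2a_i^2+\sum_{i<j}\Big(d_{ij}(p_i^2a_j^2+p_j^2a_i^2)+2(c_{ij}+d_{ij})p_ip_ja_ia_j\Big).
\]
Here $c_{ij}$ and $d_{23}=c_{44}$, $d_{13}=c_{55}$, $d_{12}=c_{66}$ are the usual Voigt constants. Higher symmetry is allowed. If $F$ is also invariant under rotations about $e_3$, then $c$ is \emph{transversely isotropic}.

\subsection{The slowness surface}
Let $\cS=\{p\in\R^3:P(p)=0\}$, and let
\[
\chi(\omega,p)=\det(\omega^2I-\Gamma(p)),
\]
so that $P(p)=\chi(1,p)$.

\begin{definition}
A quadratic form $q$ on $\R^3$ is a \emph{quadratic eigenvalue} of $c$ if $\det(\Gamma(p)-q(p)I)=0$ for all $p$.
\end{definition}

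\begin{proposition}\label{prop:factors}
Let $c$ be strongly elliptic.
\begin{enumerate}
\item The following are equivalent: $\cS$ contains an ellipsoid; $P$ is reducible over $\C$; $c$ has a quadratic eigenvalue.
\item $\cS$ is a finite union of ellipsoids if and only if $\chi$ is a product of quadratic factors. In that case either
\begin{equation}\label{eq:concentric}
\chi=(\omega^2-q_1)(\omega^2-q_2)(\omega^2-q_3)
\end{equation}
or
\begin{equation}\label{eq:offcentre}
\chi=(\omega^2-q)(\omega^2+\ell\omega-r)(\omega^2-\ell\omega-r),
\end{equation}
where $q_i,q,r$ are positive definite quadratic forms and $\ell\ne0$ is linear.
\item If $P$ is irreducible, it divides every polynomial that vanishes on a non-empty open subset of $\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\det\Gamma\neq0$, the factors of $P$ correspond to those of $\chi$. Let $f$ be an irreducible complex factor of $\chi$, normalised to be monic in $\omega$. For real $p\ne0$ its roots are real and non-zero, so $f$ is real. The number of positive roots is constant on the connected set $\R^3\setminus\{0\}$, and $p\mapsto-p$ changes the sign of every root. Hence $f$ has even degree and half of its roots are positive.

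In particular, a reducible $\chi$ has a factor $\omega^2+\ell\omega-r$ with $r$ positive definite, and this factor defines an ellipsoid in $\cS$. If $\ell=0$, then $r$ is a quadratic eigenvalue. If $\ell\neq0$, then \eqref{eq:offcentre} holds because $\chi$ is even in $\omega$, and $q$ is a quadratic eigenvalue. Conversely, a quadratic eigenvalue gives a factor of $P$. So does an ellipsoid in $\cS$, since it is Zariski dense in an irreducible quadric. This proves (1).

Suppose that on every ray of some open cone, a polynomial $h$ has a common zero with $f(1,\cdot)$. The resultant in $\omega$ of $f$ and the homogenisation of $h$ then vanishes on that cone, so $f(1,\cdot)$ divides $h$. The zero set of $f(1,\cdot)$ meets every ray. Thus, if $\cS$ is a finite union of ellipsoids, every $f$ is quadratic, and (2) follows. Finally, $\cS$ is the union of three continuous radial graphs over the unit sphere. Any non-empty open subset of $\cS$ therefore meets all rays of an open cone, which gives (3).
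\end{proof}

\subsection{Singular matrices of quadratic forms}
The next proposition does not involve the symmetries of $c$. For positive semidefinite $M$, the related statement that $M$ is a sum of squares was proved by Harutyunyan and Hovsepyan \cite{HH}.

\begin{proposition}\label{prop:normal}
Let $M$ be a biquadratic form with $\det M(p)=0$ for all $p$. In a suitable orthonormal basis, one of the following holds.
\begin{enumerate}
\item[(a)] $M$ does not depend on $a_3$.
\item[(b)] $M$ is divisible by $a_3$.
\item[(c)] $M=\phi(p)a_3^2+\epsilon(Bp\cdot a)^2$.
\item[(d)] $M=\epsilon_1(B_1p\cdot a)^2+\epsilon_2(B_2p\cdot a)^2$.
\item[(e)] $M=(Ap\times a)\cdot S(Ap\times a)$, where $A$ and $S=S^t$ are invertible.
\end{enumerate}
Here $\phi$ is a quadratic form, $A,B,B_i,S$ are real matrices, and $\epsilon,\epsilon_i=\pm1$. If $M(p)Ap=0$ for a matrix $A$ of rank two, then {\rm(b)} or {\rm(c)} holds.
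\end{proposition}

\begin{proof}
We begin with the last claim. Choose the basis so that $Ap=(v_1,v_2,0)$, and put $w=(-v_2,v_1)$. The linear forms $v_1,v_2$ are coprime, so $(M_{i1},M_{i2})=\ell_iw$ with linear forms $\ell_i$. As $M_{12}=M_{21}$, we have $(\ell_1,\ell_2)=\sigma w$ for a constant $\sigma$. Thus
\[
M=\sigma(w\cdot a')^2+2\ell_3a_3\,w\cdot a'+M_{33}a_3^2 .
\]
If $\sigma=0$ this is (b). Otherwise completing the square gives (c).

By Gauss's lemma, a symmetric polynomial matrix of rank one can be written as $fvv^t$, where $f$ is a polynomial and the components of $v$ are polynomials without a common factor. If $M$ has rank at most one over $\R(p)$, we therefore have (a), or (c) with $\phi=0$.

Let $M$ have rank two. Then $\adj M=fvv^t$, where $f$ and $v$ are homogeneous, $Mv=0$ and $\deg f+2\deg v=4$. If $\deg v=0$, we have (a).

If $\deg v=1$, then $v=Ap$ with $A$ of rank at least two, and we may assume that $A$ is invertible. As a polynomial in $x=Ap$ and $a$, the form $M$ is unchanged by $(x,a)\mapsto(x,a+tx)$ and by $(x,a)\mapsto(tx,t^{-1}a)$. It is thus a highest weight vector of weight zero for the action of $SL_2$ on the pair $(x,a)$, and hence an invariant. By the first fundamental theorem of invariant theory \cite{Weyl}, such invariants are polynomials in the minors $x_ia_j-x_ja_i$. So $M$ is a quadratic form $S$ in $x\times a$. This gives (e) if $S$ is invertible and (d) if it is not.

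If $\deg v=2$, then $f$ is constant. Over the field $\C(p)$, the quadratic form $M(p,\cdot)$ has rank two, and its non-zero principal minors $fv_i^2$ are squares. It is therefore a product of two linear forms in $a$. By Gauss's lemma $M=M_1M_2$ in $\C[p,a]$, with both factors linear in $a$.

Suppose $M$ has a factor $\alpha\cdot a$ with $\alpha\in\C^3$. Then $\bar\alpha\cdot a$ is also a factor. We get (b) if $\alpha$ and $\bar\alpha$ are proportional, and (a) otherwise. If there is no such factor, then $M_1$ and $M_2$ are irreducible bilinear forms. Up to scalars, conjugation either fixes or exchanges them. So $M$ is a product of two real bilinear forms, or it equals $\pm|M_1|^2$ after rescaling. Both cases give (d).
\end{proof}

\section{Media with an ellipsoidal sheet}

In Classes II--VII below we specify the medium by writing
\[
F(p,a)=q(p)|a|^2+M(p,a).
\]
All parameters are real.

\begin{theorem}\label{thm:main}
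A stiffness tensor $c$ has a quadratic eigenvalue if and only if, in some orthonormal basis, it belongs to one of the following classes. In each class $q$ is a quadratic eigenvalue.
\begin{enumerate}
\item \textbf{Class I:} $q=f(p')+\gamma p_3^2$ and
\[
F=F_0(p',a')+f(p')a_3^2+f(a')p_3^2+\gamma p_3^2a_3^2,
\]
where $f$ is a quadratic form and $F_0=F_0^*$ is a biquadratic form on $\R^2$.

\item \textbf{Class II:} $q=\mu|p|^2+kp_3^2$ and
\[
M=(k|p|^2+\gamma p_3^2)\,a_3^2\pm(Bp\cdot a)^2,
\]
where $B$ is symmetric or skew.

\item \textbf{Class III:} $q=\mu|p|^2$ and
\[
M=\pm(B_1p\cdot a)^2\pm(B_2p\cdot a)^2,
\]
where $B_1$ is symmetric, $B_2$ is symmetric or skew, and the signs are independent.

\item \textbf{Class IV:} $q=\sum_i\mu_ip_i^2$ and
\[
M=\sum_{i<j}\sigma_{ij}(\alpha_ip_ia_j-\alpha_jp_ja_i)^2,
\]
where $\mu_i+\sigma_{ij}\alpha_i^2=\mu_j+\sigma_{ij}\alpha_j^2$ for $i<j$.

\item \textbf{Class V:} $q=\mu|p|^2+p_3\,m\cdot p$ with $m\in\R^3$, and
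\[
M=a_3\big(|p|^2\,m\cdot a+p_3\,Bp\cdot a\big),
\]
where $B$ is symmetric.

\item \textbf{Class VI:} $q$ is as in Class V and
\[
M=\tfrac14(\Sigma u+w)\cdot\Sigma^{-1}(\Sigma u+w),
\]
where $\Sigma$ is an invertible symmetric $2\times2$ matrix and
\[
u=p_3a'-a_3p',\qquad w=(p\cdot a)m'-(m\cdot p)a'-(m\cdot a)p'.
\]

\item \textbf{Class VII:} $q=\mu|p|^2$ and
\[
M=\sigma_1(x_2y_3+x_3y_2)^2+\sigma_2(x_1y_3+x_3y_1)^2+\sigma_3(x_1y_2-x_2y_1)^2,
\]
where $x=Lp$ and $y=La$ for an invertible matrix $L$.
\end{enumerate}
Each of Classes I--IV contains stable tensors. No tensor in Classes V--VII is stable.
\end{theorem}

\begin{proof}
Let $g(p)=|p|^2$ and $q(p)=Qp\cdot p$ with $Q$ symmetric. For quadratic forms $f,h$ put $f\wedge h=f(p)h(a)-h(p)f(a)$. With $M=F-q(p)|a|^2$, the condition $F=F^*$ reads
\begin{equation}\label{eq:sym}
M-M^*=g\wedge q .
\end{equation}
If $g\wedge q$ vanishes for $p_3=a_3=0$, then
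\begin{equation}\label{eq:circ}
q=\mu|p|^2+p_3\,m\cdot p
\end{equation}
for some $\mu$ and $m$. For such $q$, and for $u,w$ as in Class VI, we have
\begin{equation}\label{eq:uw}
u\cdot w=a_3(m\cdot a)|p|^2-p_3(m\cdot p)|a|^2=g\wedge q .
\end{equation}

In every class $F=F^*$. For Class VI this follows from \eqref{eq:uw}, and for the others it is visible from the formulas. The matrix $M(p)$ is singular in every class. In Classes I, IV and VII it annihilates $e_3$, $(\alpha_ip_i)_i$ and $L^{-1}(x_1,x_2,-x_3)$, respectively. In the remaining classes $M$ depends on only two linear forms in $a$.

Conversely, let $q$ be a quadratic eigenvalue. We go through the forms in Proposition \ref{prop:normal} and show that
\begin{equation}\label{eq:table}
\begin{gathered}
\text{(a)}\Rightarrow\text{I},\qquad
\text{(b)}\Rightarrow\text{V},\qquad
\text{(c)}\Rightarrow\text{I or II},\\
\text{(d)}\Rightarrow\text{III or VI},\qquad
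\text{(e)}\Rightarrow\text{IV or VII}.
\end{gathered}
\end{equation}
Whenever the outcome is one of Classes II--VII, its form $q$ will be the given one.

\medskip
\textbf{Form (a).} Here $F$ is even in $a_3$. Since $F=F^*$, it is also even in $p_3$, which gives Class I. Note that Class I consists exactly of the tensors for which $\Gamma(p)$ has a constant eigenvector.

\medskip
\textbf{Form (b).} The left side of \eqref{eq:sym} vanishes for $p_3=a_3=0$, so \eqref{eq:circ} holds. By \eqref{eq:sym}, the form $M-a_3(m\cdot a)|p|^2$ is symmetric in $p,a$. It is divisible by $a_3$, and hence by $p_3a_3$. This is Class V.

\medskip
\textbf{Form (c).} Write $Bp\cdot a=C(p,a)+b\cdot(p\times a)$ with $C$ symmetric and $b\in\R^3$. Then \eqref{eq:sym} becomes
\begin{equation}\label{eq:c}
\phi\wedge p_3^2+4\epsilon\,C(p,a)\,b\cdot(p\times a)=g\wedge q .
\end{equation}
Suppose $C=0$ or $b=0$. Then either $g\wedge q=0$, or the pairs $\phi,p_3^2$ and $g,q$ span the same plane. In both cases $q=\mu g+kp_3^2$. It follows that $(\phi-kg)\wedge p_3^2=0$, and we are in Class II.

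Now let $C\neq0$ and $b\ne0$. We show that $c$ is in Class I. Suppose first that $q=\mu g+kp_3^2$, and put $\psi=\phi-kg$. Then
\[
\psi\wedge p_3^2=-4\epsilon\,C(p,a)\,b\cdot(p\times a)\neq0 .
\]
Setting $a=b$ gives $b_3^2\psi=\psi(b)p_3^2$, so $b_3=0$. Rotate so that $b$ is parallel to $e_1$. Setting $a=p+te_1$ shows that $\psi$ does not depend on $p_1$. Therefore $C$ does not depend on $a_1$, and neither does $M$. So $e_1$ is a constant eigenvector.

Suppose next that $q$ is not a combination of $g$ and $p_3^2$. Setting $a=b$ in \eqref{eq:c} gives
\begin{equation}\label{eq:phi}
b_3^2\phi-\phi(b)p_3^2=q(b)g-|b|^2q,
\end{equation}
so $b_3\ne0$. Take $p_3=0$ and $a=p+tb$ in \eqref{eq:c}. The terms linear in $t$ give
\[
|p|^2\,Qp\cdot b=q(p)\,p\cdot b\qquad\text{for }p_3=0 .
\]
If $b'\neq0$, then $|p'|^2$ divides $q(p',0)$, so \eqref{eq:circ} holds. The last identity then gives $b_3m'=0$, contrary to our assumption on $q$. Hence $b'=0$, and the identity says that $q$ is even in $p_3$. By \eqref{eq:phi} so is $\phi$. Since $b\cdot(p\times a)$ does not contain $a_3$, equation \eqref{eq:c} shows that $C$ does not contain $a_3$ either. Thus $F$ is even in $a_3$, and $c$ is in Class I.

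\medskip
\textbf{Form (d).} Write $B_ip\cdot a=C_i(p,a)+b_i\cdot(p\times a)$ with $C_i$ symmetric. Then
\begin{equation}\label{eq:d}
4\sum_i\epsilon_i\,C_i(p,a)\,b_i\cdot(p\times a)=g\wedge q .
\end{equation}
Suppose $b_i=\beta_ib$ for some $b\ne0$. Setting $a=b$ gives $q=\mu g$, and hence $\epsilon_1\beta_1C_1+\epsilon_2\beta_2C_2=0$. If $\beta_1=\beta_2=0$, both $B_i$ are symmetric. Otherwise $C_1,C_2$ are multiples of one form $C$, and $M=\frac12(M+M^*)$ is a combination of $C^2$ and $(b\cdot(p\times a))^2$. Either way we are in Class III.

If $b_1,b_2$ are independent, choose $e_3$ orthogonal to both. The forms $b_i\cdot(p\times a)$ then span the same space as the components of $u=p_3a'-a_3p'$. So
\[
M=\tfrac14(u+C)\cdot\Sigma(u+C),
\]
where $\Sigma$ is symmetric and invertible and $C$ is a pair of symmetric bilinear forms. Equation \eqref{eq:sym} says that $u\cdot\Sigma C=g\wedge q$. Thus \eqref{eq:circ} holds, and $u\cdot(\Sigma C-w)=0$ by \eqref{eq:uw}. As $u_1,u_2$ are coprime, $\Sigma C-w$ is a constant multiple of $(-u_2,u_1)$. The former is symmetric in $p,a$ and the latter is skew. Hence $\Sigma C=w$, which is Class VI.

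\medskip
\textbf{Form (e).} Put $a=p+ty$ in \eqref{eq:sym} and compare the terms linear in $t$. Using $Ap\times y+p\times Ay=((\tr A)I-A^t)(p\times y)$, we obtain
\[
(p\times y)\cdot\big(\Phi(Ap\times p)+Qp\times p\big)=0,\qquad \Phi=((\tr A)I-A)S .
\]
As $y$ is arbitrary, $\Phi(Ap\times p)+Qp\times p=\ell(p)p$ for a linear form $\ell$. Polarising gives
\begin{equation}\label{eq:V}
V(x,y):=\Phi(Ax\times y+Ay\times x)=\ell(x)y+\ell(y)x-Qx\times y-Qy\times x .
\end{equation}

\emph{Step 1.} Let $e$ be a real unit eigenvector of $A$, with eigenvalue $\alpha\neq0$, and let $\mu=q(e)$. Define a symmetric matrix $T$ by $Tx\cdot y=S(e\times x)\cdot(e\times y)$. Setting $a=e$ in \eqref{eq:sym} gives
\[
Q-\mu I=\alpha^2T-A^tTA .
\]
Since $Te=0$, it follows that $Qe=\mu e$. Now set $p=e+sx$ and $a=e+ty$. The form $g\wedge q=g\wedge(q-\mu g)$ has no term in $st$, while the coefficient of $st$ in $M-M^*$ is $2\alpha(Tx\cdot Ay-Ty\cdot Ax)$. Hence $TA$ is symmetric. So is
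\[
(Q-\mu I)A=\alpha^2TA-A^t(TA)A .
\]

\emph{Step 2.} Suppose that two real eigenvectors of $A$ give different values of $\mu$. By Step 1, $A$ is then symmetric, and $Q$ is scalar on each eigenspace of $A$. Take an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_i$. For $e=e_k$ and $\{i,j,k\}=\{1,2,3\}$ we have $T_{ij}=-S_{ij}$, so $S_{ij}(\alpha_i-\alpha_j)=0$. Thus $S$ preserves the eigenspaces of $A$, and the basis can be chosen to make $A$, $Q$ and $S$ diagonal. This is Class IV, whose relations restate \eqref{eq:sym}.

\emph{Step 3.} Suppose that all real eigenvectors give the same $\mu$. Subtracting $\mu I$ from $Q$ changes neither \eqref{eq:sym} nor \eqref{eq:V}, so assume $\mu=0$. Then $QA$ is symmetric and $Q$ annihilates every real eigenvector of $A$. We claim that $Q=0$ and $\ell=0$.

Let $N=\ker Q\cap\ker\ell$, so that $V$ vanishes on $N\times N$. If $Ae=\alpha e$ with $e\neq0$ real, then $0=V(e,e)=2\ell(e)e$, so $e\in N$. Moreover, $V(e,x)=0$ implies $x\in N$ for real $x$. Indeed, the two sides of $\ell(x)e=Qx\times e$ are orthogonal and so vanish, while $Qx\cdot e=0$.

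If $Ax=\alpha x+e$, then $V(e,x)=0$, so $x\in N$. If in addition $Ay=\alpha y+x$, then $2V(e,y)=-V(x,x)=0$, so $y\in N$. Hence $N$ contains every real Jordan chain of $A$. This proves the claim when the eigenvalues of $A$ are real.

Otherwise $\C^3$ has a basis of eigenvectors $e,\zeta,\bar\zeta$, where $e$ is real and the eigenvalue of $\zeta$ is not. The symmetry of $QA$ gives $Q\zeta\cdot\bar\zeta=0$, and $V(\zeta,\zeta)=0$ gives
\[
\ell(\zeta)\zeta=Q\zeta\times\zeta .
\]
If $\ell(\zeta)\neq0$, the dot product with $Q\zeta$ shows that $Q\zeta\cdot\zeta=0$. If $\ell(\zeta)=0$, then $Q\zeta$ is a multiple of $\zeta$, and it vanishes because $Q\zeta\cdot\bar\zeta=0$. In both cases the bilinear form of $Q$ vanishes on the basis. So $Q=0$, and then $\ell=0$.

\emph{Step 4.} We are left with $q=\mu g$ and $\Phi(Ap\times p)=0$. If $A$ is scalar, diagonalising $S$ gives Class IV. Otherwise the vectors $Ap\times p$ span at least a plane, since for generic $p$ they are non-zero and orthogonal to $p$. Hence $(\tr A)I-A$ has rank at most one. So $A$ has a plane of eigenvectors with eigenvalue $\tr A\neq0$, and its third eigenvalue is $-\tr A$.

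Choose $L$ such that $LAL^{-1}$ is a multiple of $\diag(1,1,-1)$. With $x=Lp$ and $y=La$, the form $M$ is a quadratic form in
\[
x_2y_3+x_3y_2,\qquad x_1y_3+x_3y_1,\qquad x_1y_2-x_2y_1 .
\]
As $M=M^*$, the products of the third expression with the first two can be omitted. A linear change of the first two coordinates removes the remaining mixed term. This is Class VII, and \eqref{eq:table} is proved.

\medskip
\textbf{Stability.} Classes II, III and IV contain all isotropic tensors. Class I contains the stable tensor with $F=|p|^2|a|^2+3\sum p_i^2a_i^2$.

For the other classes we use Proposition \ref{prop:test}. In Classes V and VI take $\Pi=e_3^\perp$. On this plane $M=0$ in Class V. In Class VI we have $u=0$ there, and both components of $w$ are symmetric forms of trace zero. In Class VII let $\Pi$ be spanned by $L^{-1}e_3$ and a non-zero vector $p\perp L^{-1}e_3$ with $(Lp)_3=0$. On $\Pi$ the form $x_1y_2-x_2y_1$ vanishes and the other two have trace zero. So none of these tensors is stable.
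\end{proof}

\begin{corollary}\label{cor:irreducible}
The slowness polynomial of a stable tensor $c$ is reducible if and only if $c$ lies in one of Classes I--IV. These tensors form a set of dimension $12$. For every other stable tensor, each non-empty open subset of $\cS$ determines $P$ among all slowness polynomials.
\end{corollary}

\begin{proof}
The first and last claims follow from Theorem \ref{thm:main} and Proposition \ref{prop:factors}, since slowness polynomials have degree at most six and constant term $1$.

Class I is a union of $10$-dimensional linear spaces, one for each direction $e_3$. A tensor for which some $\Gamma(p)$ has simple eigenvalues lies in at most three of them. So the stable tensors of Class I form a set of dimension $12$. Counting the choice of basis, Class II has at most $11$ parameters and Class IV at most $12$. Class III has at most $13$, and one is redundant because $M$ is unchanged by a one-parameter group of linear substitutions in $(B_1,B_2)$.
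\end{proof}

Order the eigenvalues of $\Gamma(p)$ as $\lambda_1\ge\lambda_2\ge\lambda_3$. We call the sheet $\{\lambda_i=1\}$ \emph{detached} if $\lambda_i(p)$ is simple for all $p\ne0$.

\begin{corollary}\label{cor:detached}
Suppose that a stable tensor has a detached sheet which is an ellipsoid. Then either the polarisation of that sheet is constant, or the tensor lies in Class IV. In the second case it is orthorhombic, and
\begin{align*}
(c_{12}+c_{66})^2&=(c_{11}-c_{66})(c_{22}-c_{66}),\\
(c_{13}+c_{55})^2&=(c_{11}-c_{55})(c_{33}-c_{55}),\\
(c_{23}+c_{44})^2&=(c_{22}-c_{44})(c_{33}-c_{44}),\\
(c_{11}-c_{66})(c_{22}-c_{44})(c_{33}-c_{55})&=(c_{22}-c_{66})(c_{33}-c_{44})(c_{11}-c_{55}).
\end{align*}
\end{corollary}

\begin{proof}
The sheet is symmetric about $0$, so its eigenvalue is a quadratic form $q$. The matrix $M(p)$ has rank two for every real $p\neq0$. In form (c) the rank drops where $(Bp)'=0$. In form (d) it drops on the kernel of a singular combination of $B_1$ and $B_2$, which exists because a real binary cubic has a non-trivial zero. Form (b) and Class VII are excluded by stability. By \eqref{eq:table}, we are left with form (a) and Class IV. In Class IV,
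\[
c_{ii}-d_{ij}=-\sigma_{ij}\alpha_i^2,\qquad c_{jj}-d_{ij}=-\sigma_{ij}\alpha_j^2,\qquad c_{ij}+d_{ij}=-\sigma_{ij}\alpha_i\alpha_j,
\]
which gives the four relations.
\end{proof}

We add a few remarks on the classes that contain stable media.

\textbf{Class I.} These media have the mirror plane $e_3^\perp$, and a wave polarised along $e_3$ can travel in every direction.

\textbf{Class II.} The ellipsoid is a spheroid with axis $e_3$, and the polarisation is $e_3\times Bp$. Every stable transversely isotropic medium arises from $B=\diag(\beta,\beta,\beta_3)$. The spheroid persists when $B$ is replaced by an arbitrary symmetric matrix.

\textbf{Class III.} The wave with polarisation $B_1p\times B_2p$ has the same speed in all directions. The medium need not have any plane of symmetry. For example, take $\mu=1$, both signs positive, and
\[
B_1=\diag(1,2,3),\qquad B_2=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
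\]
This tensor is stable, because $2\tr(X^2)-(\tr X)^2+(\tr (B_1X))^2$ is already positive definite. The matrices $B_1,B_2$ are orthogonal and have different norms. An orthogonal symmetry of the medium therefore preserves each of them up to sign, and so equals $\pm I$.

\textbf{Class IV.} The polarisation is $(\alpha_1p_1,\alpha_2p_2,\alpha_3p_3)$. If all $\alpha_i\neq0$ and all $\sigma_{ij}<0$, then $q$ is the largest eigenvalue and its sheet is detached. The case $\alpha_1=\alpha_2=\alpha_3$ gives the media of \cite{Green}.

\section{Slowness surfaces that are unions of ellipsoids}

We do not claim the individual families in the next theorem as new. Types (A)--(D) are orthorhombic media with aligned concentric ellipsoids, as studied in \cite{CN, MR}, and for them the theorem overlaps with the completeness question of \cite{Bakker}. Type (E) comes from an elementary factorisation of the classical transversely isotropic quartic, for which see \cite{Payton}. The point is that nothing else occurs when the symmetry of the solid and the axes and centres of the ellipsoids are all left free.

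\begin{theorem}\label{thm:three}
Let $c$ be stable. Then $\cS$ is a finite union of ellipsoids if and only if $c$ is orthorhombic and, in a suitable basis, of one of the following types.
\begin{enumerate}
\item[(A)] $c_{12}+c_{66}=c_{13}+c_{55}=c_{23}+c_{44}=0$.
\item[(B)] $c_{44}=c_{55}=-c_{13}=-c_{23}$ and $(c_{12}+c_{66})^2=(c_{11}-c_{66})(c_{22}-c_{66})$.
\item[(C)] $F=\mu|p|^2|a|^2+(Bp\cdot a)^2$ with $B$ diagonal.
\item[(D)] $c$ is transversely isotropic and $(c_{13}+c_{44})^2=(c_{11}-c_{44})(c_{33}-c_{44})$.
\item[(E)] $c$ is transversely isotropic, $c_{11}=c_{44}$ and $(c_{13}+2c_{44})^2=c_{33}c_{44}$.
\end{enumerate}
In particular, the ellipsoids have common principal directions. They are centred at the origin, except in type {\rm(E)} with $c_{13}+c_{44}\neq0$.
\end{theorem}

\begin{proof}
In type (A) the matrix $\Gamma$ is diagonal. In type (C) it is a scalar matrix plus $Bp(Bp)^t$. In type (B) it is block diagonal, and its $2\times2$ block has the same structure up to a sign. So \eqref{eq:concentric} holds in these types, with diagonal forms $q_i$. For a transversely isotropic medium, $\chi$ is the product of $\omega^2-c_{66}|p'|^2-c_{44}p_3^2$ and
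\[
(\omega^2-c_{11}|p'|^2-c_{44}p_3^2)(\omega^2-c_{44}|p'|^2-c_{33}p_3^2)-(c_{13}+c_{44})^2|p'|^2p_3^2 .
\]
In types (D) and (E) this quartic equals, respectively,
\begin{gather*}
(\omega^2-c_{11}|p'|^2-c_{33}p_3^2)(\omega^2-c_{44}|p|^2),\\
\big(\omega^2-c_{44}|p'|^2-(c_{13}+2c_{44})p_3^2\big)^2-c_{44}^{-1}(c_{13}+c_{44})^2\omega^2p_3^2 .
\end{gather*}
By Proposition \ref{prop:factors}, this proves sufficiency and the last two assertions.

For the converse, assume \eqref{eq:concentric} or \eqref{eq:offcentre}. Given a quadratic eigenvalue $q$, let $\Delta$ be the squared difference of the other two eigenvalues. Under \eqref{eq:concentric}, $\Delta$ is the square of a quadratic form. Under \eqref{eq:offcentre}, the only quadratic eigenvalue is $q$, and
\begin{equation}\label{eq:Delta}
\Delta=\ell^2(\ell^2+4r).
\end{equation}
This is not a sum of two squares of quadratic forms. Both would be divisible by $\ell$, whereas $\ell^2+4r$ has rank three.

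\medskip
\textbf{Tensors in Class I.} For the eigenvalue of $e_3$ we have $\Delta=Z\bar Z$, where $Z=\Gamma_{11}-\Gamma_{22}+2i\Gamma_{12}$. So \eqref{eq:offcentre} is impossible, and $Z\bar Z$ is a square. By unique factorisation, either $Z$ is a complex multiple of a real form, or $Z=z^2$ for a complex linear form $z$.

In the first case a rotation about $e_3$ makes $\Gamma$ diagonal. Then $F$ is even in each $a_i$, and hence in each $p_i$. This is type (A).

Otherwise $z$ does not contain $p_3$, since $Z$ is even in $p_3$ and is not a multiple of $p_3^2$. So the form $f$ of Class I is a multiple of $|p'|^2$. Put $\xi=p_1+ip_2$, $\eta=a_1+ia_2$ and $z=\alpha\xi+\beta\bar\xi$. Then
\[
F_0=h(p')|a'|^2+\tfrac12\operatorname{Re}(z^2\bar\eta^2)
\]
for a quadratic form $h$. The coefficients of $\xi^2\bar\eta^2$ and $\bar\xi^2\eta^2$ agree, so $\alpha^2$ is real. One of $\operatorname{Re}(z\bar\eta)$ and $\operatorname{Im}(z\bar\eta)$ is therefore a symmetric bilinear form $C$, and $F_0=h_1(p')|a'|^2\pm C^2$. Now $F_0=F_0^*$ forces $h_1=\mu|p'|^2$. Diagonalising $C$ gives type (B).

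\medskip
\textbf{Reduction to Class II.} From now on $c$ is not in Class I. By \eqref{eq:table} and stability, forms (a) and (b) do not occur for any quadratic eigenvalue. We show that form (c) occurs for one of them. Three observations are needed.
\begin{enumerate}
\item In form (d) with $\epsilon_1=\epsilon_2$, we have $\Delta=(|B_1p|^2-|B_2p|^2)^2+4(B_1p\cdot B_2p)^2$.
\item In form (d) with $\epsilon_1\neq\epsilon_2$, we can write $M=2(U_1p\cdot a)(U_2p\cdot a)$, and $\Delta=4|U_1p|^2|U_2p|^2$. Both $U_i$ have rank at least two, as (b) is excluded.
\item In form (e), $\Delta(p)=0$ for $p\neq0$ exactly when the quadratic form $S$ is a multiple of $g$ on the plane $(Ap)^\perp$. There are two such planes if $S$ has three distinct eigenvalues, and one if it has two. If $S$ is scalar, then $\Delta=0$.
\end{enumerate}
The polynomial \eqref{eq:Delta} is non-zero, vanishes on a plane, and is not a sum of two squares. So under \eqref{eq:offcentre} only form (c) remains.

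Assume \eqref{eq:concentric}. If two of the $q_i$ coincide, the corresponding $M$ has rank at most one, and so has form (c). Otherwise let $q$ be a $q_i$ that lies strictly between the other two at some point. Then $M$ is indefinite there, which excludes case (1).

In case (2), the forms $|U_ip|^2$ are irreducible over $\R$ and their product is a square. After rescaling, $|U_1p|=|U_2p|$. The vectors $(U_1\pm U_2)p$ are then orthogonal eigenvectors, and neither vanishes identically. The matrix $(U_1+U_2)^t(U_1-U_2)$ is skew, so one of $U_1\pm U_2$ is singular.

In case (3), $S$ has a repeated eigenvalue, because the real zero set of a quadratic form on $\R^3$ cannot consist of exactly two lines. So $S=\sigma I+\sigma'ee^t$ with $e\neq0$, and $e\times Ap$ is an eigenvector.

In both cases one of the $q_i$ has an eigenvector given by a non-zero singular linear map. That map has rank two, since there is no constant eigenvector. The last claim of Proposition \ref{prop:normal} now gives form (c).

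By \eqref{eq:table}, we may therefore assume that
\[
q=\mu|p|^2+kp_3^2,\qquad M(p)=\phi\,e_3e_3^t+\epsilon\,vv^t,\qquad \phi=k|p|^2+\gamma p_3^2,\qquad v=Bp,
\]
with $B$ symmetric or skew. As there is no constant eigenvector, the linear forms $v_1,v_2$ are independent and $v_3\neq0$. The remaining two eigenvalues of $M$ have sum and product
\begin{equation}\label{eq:td}
t=\phi+\epsilon|v|^2,\qquad \delta=\epsilon\phi|v'|^2 .
\end{equation}
If $B$ is symmetric, Proposition \ref{prop:test} with $\Pi=e_3^\perp$ gives
\begin{equation}\label{eq:trace}
\epsilon=1,\qquad \tr B'\neq0 .
\end{equation}
If $B$ is skew, then on the plane $p_3=0$ the forms $\phi$ and $|v'|^2$ are multiples of $|p'|^2$, while $v_3^2$ has rank one. Hence
\begin{equation}\label{eq:skew}
v_3^2\notin\operatorname{span}\{\phi,|v'|^2\}\quad\text{on }p_3=0,\text{ if $B$ is skew.}
\end{equation}

\medskip
\textbf{Concentric ellipsoids.} Assume \eqref{eq:concentric}. If $\phi=0$, then $B$ is symmetric, because the kernel of a skew $B$ would give a constant eigenvector. This is type (C).

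Let $\phi\ne0$. Since $|v'|^2$ is irreducible over $\R$, the two eigenvalues in \eqref{eq:td} are $\epsilon\kappa|v'|^2$ and $\phi/\kappa$ for a constant $\kappa\neq0$. Comparing their sum with $t$ shows that $\rho=1-\kappa$ is non-zero and that
\[
\epsilon\phi/\kappa=|v'|^2+v_3^2/\rho .
\]
By \eqref{eq:skew}, $B$ is symmetric, so $\epsilon=1$. Put $G=\diag(1,1,\rho)$ and $R=G^{-1}B$. The last identity says that $BG^{-1}B=\kappa^{-1}\diag(k,k,k+\gamma)$. Hence $R^2=\diag(\theta,\theta,\theta')$ with $\theta=k/\kappa$.

If $\theta\neq\theta'$, or if $R$ is scalar, then $B$ is block diagonal and $(B')^2=\theta I$. By \eqref{eq:trace}, $B=\diag(\beta,\beta,\beta_3)$. So $c$ is transversely isotropic, with
\[
c_{11}-c_{44}=\rho\beta^2,\qquad c_{33}-c_{44}=\beta_3^2/\rho,\qquad c_{13}+c_{44}=\beta\beta_3 .
\]
This is type (D).

Otherwise $R$ is not scalar and $R^2=\theta I$. Then $\phi=\kappa\theta\,Gp\cdot p$, so $\theta\neq0$, and $\theta^3=(\det R)^2$ is positive. Thus $R$ is conjugate to a multiple of $\diag(1,1,-1)$. Using $GRp\cdot Rp=\theta\,Gp\cdot p$ and Lagrange's identity, we find
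\begin{align*}
F-(\mu+\theta)|p|^2|a|^2&=(GRp\cdot a)^2-\theta(Gp\cdot p)(Ga\cdot a)\\
&=-(Rp\times a)\cdot(\adj G)(Rp\times a).
\end{align*}
By the end of Step 4 in the proof of Theorem \ref{thm:main}, $c$ is in Class VII. This contradicts stability.

\medskip
\textbf{Ellipsoids with different centres.} Assume \eqref{eq:offcentre}. By \eqref{eq:td},
\[
\Delta=(\epsilon\phi+v_3^2-|v'|^2)^2+4v_3^2|v'|^2 .
\]
This vanishes on the plane $\ell=0$, while $v'$ vanishes only on a line. So $\ell=\theta v_3$ with $\theta\ne0$. Equation \eqref{eq:offcentre} gives $t=\ell^2+2(r-q)$ and $\delta=(r-q)^2-\ell^2q$, whence $(t-\ell^2)^2=4\delta+4\ell^2q$. With $\nu=1-\epsilon\theta^2$ this becomes
\[
(\epsilon\phi-|v'|^2-\nu v_3^2)^2=4v_3^2\,(\theta^2q-\epsilon\nu\phi).
\]
The last factor is thus the square of a linear form. It is also a combination of $|p'|^2$ and $p_3^2$. So for some $\tau\in\R$,
\begin{equation}\label{eq:tau}
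\theta^2q-\epsilon\nu\phi=\tau^2p_3^2,\qquad \epsilon\phi=|v'|^2+\nu v_3^2-2\tau p_3v_3 .
\end{equation}
Since $q$ is positive definite, $\nu\neq0$. By \eqref{eq:skew}, $B$ is symmetric, so $\epsilon=1$.

Rescale $c$ so that $\mu+k=q(e_3)=1$. The first identity in \eqref{eq:tau} gives
\[
\mu=\nu,\qquad k=1-\nu,\qquad \nu(k+\gamma)=k-\tau^2 .
\]
Rotate about $e_3$ so that $B_{23}=0$, and put $b=B_{13}$, $\beta=B_{33}$ and $\eta=\tau-\nu\beta$. The second identity in \eqref{eq:tau} gives
\[
(B')^2+\nu b^2e_1e_1^t=kI,\qquad b\,(B'e_1-\eta e_1)=0,\qquad k+\gamma=b^2+\nu\beta^2-2\tau\beta .
\]
Multiplying the last equation by $\nu$ yields $\eta^2+\nu b^2=k$. In view of \eqref{eq:trace}, either $B_{11}=\eta$, or $b=0$ and $B'=-\eta I$.

Suppose $B_{11}=\eta$. For a symmetric matrix $X$ with $Xe_2=0$ and $(X_{11},2X_{13},X_{33})=(x,y,z)$, we have
\[
\nu\,\cE(X)=(\nu x-z)^2-\tau^2z^2+\nu y^2+\nu(\eta x+by+\beta z)^2 .
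\]
Choose $z=1$, $\nu x=1-\tau\eta$ and $y=-\tau b$. Then $\eta x+by+\beta z=\tau$, and the right side equals $\tau^2(\eta^2-1+\nu b^2+\nu)=0$. This contradicts stability.

Hence $b=0$ and $B'=-\eta I$. The medium is transversely isotropic, with
\[
c_{11}=c_{44}=1,\qquad c_{13}+c_{44}=-\eta\beta,\qquad c_{33}=1+k+\gamma+\beta^2=(1-\eta\beta)^2 .
\]
This is type (E).
\end{proof}

Stable media of type (E) with different centres exist. For $c_{11}=c_{44}=1$, $c_{33}=4$ and $c_{12}=c_{13}=0$, two of the ellipsoids are $|p'|^2+2p_3^2\pm p_3=1$. The final example shows that stability cannot be weakened to strong ellipticity in Theorem \ref{thm:three}.

\begin{example}
Let $G=\diag(1,1,2)$ and $Rp=\frac13(p_1-4p_3,\ 3p_2,\ -2p_1-p_3)$. Then $GR$ is symmetric and $R^tGR=G$. The form
\[
F=\mu|p|^2|a|^2+(GRp\cdot a)^2-(Gp\cdot p)(Ga\cdot a)
\]
defines a stiffness tensor, which is strongly elliptic for large $\mu$. Its eigenvalues are
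\[
\mu|p|^2,\qquad \mu|p|^2-Gp\cdot p,\qquad \mu|p|^2-2|Rp|^2 .
\]
The first two have eigenvectors $Rp$ and $e_3\times Rp$, and the third is found from the trace. As $R^tR$ does not commute with $G$, the slowness surface consists of three concentric ellipsoids with no common system of principal axes.
\end{example}

\end{document}
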